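# NON-INTEGRABLE MODELS ON HYPER-ELLIPTIC AND MANY-SHEETED SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the local integrals of motion of $N$ copies of a conformal field theory perturbed by a branch point field. For $N\ge3$ we prove that the momentum is the only one, with no restriction on the spin. This holds for every unitary minimal model and for a wide class of other unitary theories. For $N=2$, the hyper-elliptic case, Apikyan and Efthimiou proposed that the $p$-th minimal model has an integral of every odd spin. We prove that it has none of spin $2\le s<p(p-1)/2$. The Ising model attains this bound.

## 1 Introduction

Since the work of Zamolodchikov [1], relevant perturbations of conformal field theories (CFTs) have been a main source of integrable models in two dimensions. A conservation law can often be established by comparing two dimensions. Excluding conservation laws is harder, because infinitely many spins must be examined. Earlier work in this direction includes:

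- the Ising model with both thermal and magnetic perturbations, where free fermions make all spins accessible [2];
- perturbed and coupled minimal models, examined one spin at a time [3, 4];
- marginal twist deformations of symmetric orbifolds, where the lifting of particular currents has been computed [5, 6].

Much less is known about relevant perturbations that create branch points. Apikyan and Efthimiou [7, 8] perturbed the minimal models on hyper-elliptic surfaces [9] by such a field. From a count of states they concluded that an integral of motion (IM) survives at every odd spin. They also pointed to general Riemann surfaces as an open problem.

In this paper we replace the count by an analysis of the conservation equation itself, and we allow any number of sheets. For three or more sheets we determine the IMs of all spins. For two sheets we determine them up to a spin that grows quadratically along the minimal series, and the answer corrects [7, 8]. The results are stated in Section 4 and proved in the Appendix.

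## 2 The Notion of Many-Sheeted Surfaces

Take $N$ copies of the $z$-sphere and join them in pairs along cuts. Near an end of a cut, placed at $z=0$, a regular coordinate is $t=\sqrt z$. For $N=2$ this construction gives the hyper-elliptic surfaces. When $N$ is allowed to grow, it gives every compact Riemann surface.

Put the same CFT on each sheet. Let $V=\bigoplus_n V_n$ be its chiral algebra, with vacuum $\mathbf 1$, conformal vector $\omega$, Virasoro modes $L_n$ and central charge $c$. We write $Y(a,z)=\sum_j a_{(j)}z^{-j-1}$.

A branch point joining the sheets $i$ and $j$ acts as a field $\sigma_{ij}$. It is specified by the state inserted at $t=0$, which we take to be a Virasoro primary $v$ of weight $h$ in a $V$-module $M$. The twisted sector of the two sheets is the space $M$ itself [10, 11]. On it, the total energy-momentum tensor of the two sheets has the modes

$$\mathcal L_n=\tfrac12L_{2n}+\tfrac{c}{16}\,\delta_{n,0}. \tag{2.1}$$

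Thus $\sigma=v$ is a primary field, and its weight and the derivative in its sector are

$$\Delta=\frac c{16}+\frac h2,\qquad \partial=\mathcal L_{-1}=\tfrac12L_{-2}. \tag{2.2}$$

The choice $M=V$, $v=\mathbf 1$ gives the *bare* branch point field, called $V^{(t)}_{(1,1)}$ in [7, 8].

## 3 General Approach to Testing Integrability

The models we consider have the action

$$S=\sum_{i=1}^NS_0^{(i)}+\lambda\sum_{i<j}\int d^2z\;\sigma_{ij}(z)\,\bar\sigma_{ij}(\bar z). \tag{3.1}$$

A current $J\in V^{\otimes N}$ is single-valued around all branch points exactly when it is invariant under permutations of the sheets. Only such currents are considered. To first order in $\lambda$, the derivative $\bar\partial J$ is proportional to $\lambda\sum_{i<j}(D_{ij}J)\,\bar\sigma_{ij}$, where [1]

$$D_{ij}J=\sum_{k\ge0}\frac{(-\partial)^k}{k!}\,J_{(k)}\sigma_{ij}. \tag{3.2}$$

A continuity equation requires each $D_{ij}J$ to be a total derivative. By symmetry, this is the single condition

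$$J_{(0)}\sigma_{12}\in\partial\big(M\otimes V^{\otimes(N-2)}\big). \tag{3.3}$$

We call $J$ *conserved* if (3.3) holds. An *IM of spin $s$* is a conserved current of weight $s+1$, taken modulo total derivatives. Higher orders in $\lambda$ can only add conditions, so they do not affect a proof of absence. The total energy-momentum tensor $T$ is always conserved, and its IM is the momentum.

The counting argument finds a solution of (3.3) when there are more unknowns than equations. It does not apply in the way stated in [7, 8]. At $s=3$, the character formulas (A.4), (A.5), (A.7) and (A.8) of Section A.2 of [8] give

$$5-2=3\ \text{ unknowns},\qquad 11-5=6\ \text{ equations}.$$

A failed count proves nothing either way, so we must study (3.3) directly.

## 4 Non-Integrable Models

### 4.1 On the Hyper-Elliptic Surfaces

Let $V$ and $M$ be the irreducible Virasoro modules of central charge $c$ and highest weights $0$ and $h$. In the minimal model $(p,p')$ we have

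$$c=1-\frac{6(p'-p)^2}{pp'},\qquad h=\frac{(p'm-pn)^2-(p'-p)^2}{4pp'},\qquad 1\le m<p,\quad 1\le n<p',$$

and we put

$$\nu=\max\{mn,\ (p-m)(p'-n)\}. \tag{4.1}$$

For $c\ge1$ and $h\ge0$ we put $\nu=\infty$.

**Theorem 1.** *Let $N=2$ and $1\le s<\nu/2$. Up to a total derivative, every conserved current of weight $s+1$ is a polynomial in the total tensor $T$ and its derivatives. If $\Delta\neq1$, the only IM in this range of spins is the momentum.*

The $p$-th unitary model has $p'=p+1$. For its bare branch point field, Theorem 1 says that

$$\text{there is no IM of spin}\quad 2\le s<\frac{p(p-1)}2 . \tag{4.2}$$

Hence the odd-spin series of [7, 8] does not exist for any $p\ge4$, and no spin $s\ge2$ occurs for infinitely many $p$. For $c\ge1$ and $\Delta\ne1$, the theorem excludes all higher IMs built from the two energy-momentum tensors.

The bound (4.2) is attained at $p=3$. There are two symmetric currents of weight 4 modulo derivatives, while (3.3) imposes only $\dim V_6-\dim V_4=3-2=1$ condition. This agrees with the familiar bosonization of two Ising models, under which (3.1) becomes a sine-Gordon model.

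### 4.2 On Surfaces with Three or More Sheets

Here we can treat all spins and more general theories. We call $(V,M,v)$ *admissible* if:

- $V$ is the complexification of a real vertex operator algebra with a positive definite invariant symmetric bilinear form;
- $c>0$, $V_0=\mathbb C\mathbf 1$, $V_1=0$, and $V$ is spanned by normally ordered products of finitely many fields and their derivatives;
- $M$ is irreducible and is likewise the complexification of a real module with a positive definite invariant form;
- $v\ne0$ is a real Virasoro primary.

Every primary field of every unitary minimal model gives an admissible triple. Rationality is not assumed.

**Theorem 2.** *Let $(V,M,v)$ be admissible, with $\Delta<1$ and $\Delta\ne\frac12$, and let $N\ge3$. Then every conserved current of positive weight is a multiple of $T$ plus a total derivative. Thus the model (3.1) has no IM of any spin $s\geq2$.*

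The bare field of a unitary minimal model has $\Delta<1/16$, so the theorem applies to it for every $p\ge3$. In particular, the Ising model loses all its higher IMs when a third sheet is added.

The proof uses two results about two sheets, both valid at all spins. Let $U$ be the symmetric part of $V\otimes V$. Write $a^+=a\otimes\mathbf 1+\mathbf 1\otimes a$ and $D=D_{12}$.

**Proposition 3.** *Let $(V,M,v)$ be admissible with $\Delta<1$, and let $a\in V_{s+1}$, $s\ge1$. If $a^+$ is conserved, then $a\in\mathbb C\omega+L_{-1}V$.*

**Proposition 4.** *If in addition $\Delta\ne\frac12$, the kernel of $D$ on $U$ is $\mathbb C\mathbf 1$.*

For Proposition 3 we view the branch point as the vertex at which two strings join [12, 13]. Conservation gives a fusion rule for the eigenvalues of the charge, similar to the bootstrap condition of [1]. The rule forces eigenvalues to have denominators that a local charge cannot have. Proposition 4 follows from a sum rule whose terms all have the same sign. Neither proof needs any information about null vectors, which is why there is no bound on the spin.

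## 5 Other Issues

Our answer for two sheets is not complete. For a minimal model with $p\ge4$, we do not exclude IMs of spin $s\ge\nu/2$. For a relevant perturbation of a unitary model, Proposition 3 shows that such an IM would have to contain products of fields from both sheets.

The value $\Delta=\frac12$ is left open in Theorem 2. The sum rule is empty there, as it must be: for a free fermion $\psi$, the current $\partial\psi\,\partial^2\psi$ commutes with $\oint\psi$.

Finally, our results concern local IMs. We make no statement about the non-local charges discussed in [7].

## A Calculational Details

### A.1 Currents in Different Coordinates

We use the standard transformation theory of vertex operators and conformal blocks [14, 15], in the following form. Let $a\in V_{s+1}$, and let $\eta=dz$ be a meromorphic one-form near a puncture with local coordinate $t$. The field $a$ in the frame $z$ is $Y(R_ta,t)$, where $R_t$ implements the change of coordinate $\epsilon\mapsto z(t+\epsilon)-z(t)$. For $a=\omega$ it equals

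$$z'(t)^{-2}\Big(Y(\omega,t)-\frac c{12}\{z;t\}\Big),$$

where $\{z;t\}$ is the Schwarzian derivative. Put

$$Q_a[\eta]=\operatorname{Res}_{t=0}\,Y(R_ta,t)\,\eta .$$

These operators have three properties.

1. $Q_a[\mu\eta]=\mu^{-s}Q_a[\eta]$ for constant $\mu$.
2. A change of the local coordinate conjugates $Q_a[\eta]$ by the operator implementing that change.
3. Suppose that $\eta$ is global and that all its zeros and poles are punctures. Inserting $Y(R_ta,t)\eta$ in a conformal block then gives a global one-form, regular away from the punctures. Hence the actions of $Q_a[\eta]$ at the punctures sum to zero. This is the Ward identity.

In the twisted sector, the fields $a\otimes\mathbf 1$ and $\mathbf 1\otimes a$ are $Y(R_ta,t)$ for $z=t^2$, evaluated at $t=\pm\sqrt z$ [11]. Therefore

$$(a^+)_{(0)}=Q_a[d(t^2)],\qquad \partial=Q_\omega[d(t^2)]. \tag{A.1}$$

The charge on the cylinder is

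$$\hat Q_a=Q_a[dt/t],\qquad \hat Q_\omega=L_0-\frac c{24}.$$

It is the weight-preserving mode $o(\tilde a)$ of a vector $\tilde a=a+(\text{terms of lower weight})$. We call the eigenvalues of $\hat Q_\omega$ *energies*.

### A.2 Two Sheets: Proof of Theorem 1

Let $\bar M$ be the Verma module of weight $h$, divided by the submodule generated by its lowest proper singular vector, if there is one. By the Feigin–Fuchs description of Verma modules [16], the map $\bar M\to M$ is an isomorphism at all levels below $\nu$. Condition (3.3) lives at level $2s<\nu$. We may therefore work in $\bar M$ and lift $J$ to two copies of the universal Virasoro vertex algebra.

Filter $\bar M$ by the number of factors $L_{-n}$, and let $x_n$ be the symbol of $L_{-n}$. A singular vector of level $d_0$ has a non-zero coefficient of $L_{-1}^{d_0}$. Hence

$$\operatorname{gr}\bar M=\mathbb C[x_1,x_2,\dots]/(x_1^{d_0}),$$

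with no relation if there is no singular vector. Since $x_2$ is not a zero divisor, *the leading symbol of a non-zero vector in $L_{-2}\bar M$ is divisible by $x_2$.*

Let $X\subset\bar M$ be spanned by the ordered monomials in $L_{-4},L_{-6},\dots$ applied to $v$. These monomials are independent, and $X\cap L_{-2}\bar M=0$.

**Step 1: removing $T^-$.** Let $T^-$ be the difference of the tensors of the two sheets. The current $J$ is a normally ordered differential polynomial in $T$ and $T^-$, even in $T^-$. Write

$$J=J_0+J_1+\partial J_2,$$

where $J_0$ involves only $T$, and $J_1$ has the least possible polynomial degree $d$.

Suppose that $J_1\ne0$. Let $j(u,w)$ be its leading symbol, with $u,w$ standing for $T,T^-$. We may assume $j(u,0)=0$. By minimality, $j$ is not a total derivative.

We have $(J_0)_{(0)}v\in X+L_{-2}\bar M$. Conservation therefore gives $(J_1)_{(0)}v-\xi\in L_{-2}\bar M$ for some $\xi\in X$. The first term has degree at most $d$. So does $\xi$, because its leading symbol is not divisible by $x_2$.

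Take the symbol of degree $d$ and set $x_1=x_2=0$. Annihilation modes and reorderings contribute only to lower degrees. We find that $\operatorname{Res}_z j(u(z),w(z))$ depends only on $x_4,x_6,\dots$, where

$$u(z)=\tfrac12\sum_{k\ge2}x_{2k}z^{k-2},\qquad w(z)=\tfrac12\sum_{k\ge1}x_{2k+1}z^{k-3/2}.$$

This residue vanishes at $w=0$. Consequently

$$\operatorname{Res}_zj(u,w)=0\qquad\text{for all } u\in\mathbb C[[z]],\quad w\in z^{-1/2}\mathbb C[[z]]. \tag{A.2}$$

Equation (A.2) holds separately for each component of $j$ homogeneous in $w$. We may thus assume that $j$ has degree $2l\ge2$ in $w$. Let $\mathcal E=\delta j/\delta w$ be its variational derivative. Varying $w$ in (A.2) gives $\mathcal E\in z^{1/2}\mathbb C[[z]]$, so $w\mathcal E$ has no pole at $z=0$.

Now substitute $w=y^{-1/2}$. Then $w\mathcal E$ becomes a polynomial in $y^{\pm1},y',y'',\dots,u,u',\dots$, of total degree $-l$ in $y$ and its derivatives. If it is non-zero, it has the form

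$$y^{-k}\big(H(y',y'',\dots;u,u',\dots)+O(y)\big),\qquad k\ge l,\quad H\ne0 .$$

Choose $u$, and $y$ with a simple zero at the origin, so that $H\neq0$ at $z=0$. Then $w$ is allowed in (A.2), but $w\mathcal E$ has a pole. Hence $\mathcal E=0$.

Since $2l\,j\equiv w\mathcal E$ modulo derivatives, $j$ is a total derivative. This contradiction proves the first statement of the theorem.

**Step 2: currents built from $T$.** Let $J=J_0$ be conserved and not a total derivative. Choose it of least degree $d$ modulo derivatives. Its symbol $j(u)$ then has $\mathcal E=\delta j/\delta u\neq0$. By the properties of $X$, the vector $J_{(0)}\sigma$ is a derivative already in the Verma module of the $\mathcal L_n$ with weight $\Delta$.

Filter this module by the number of factors $\mathcal L_{-n}$ with $n\ge2$, placing the powers of $\mathcal L_{-1}$ on the right. The associated graded space consists of the differential polynomials in $u$ and $\sigma$ that are linear in $\sigma$. On it, $\partial$ acts injectively as the total derivative.

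The vector $J_{(0)}\sigma$ has degree at most $d-1$. Its symbol of that degree comes from a single contraction of $T$ with $\sigma$, and equals

$$\operatorname{Res}_z\,\mathcal E(z)\Big(\frac{\Delta\sigma}{z^2}+\frac{\sigma'}z\Big)=(\Delta-1)\,\mathcal E'\sigma+(\mathcal E\sigma)'.$$

This must be a total derivative. A non-zero total derivative contains a derivative of $\sigma$, so $(\Delta-1)\mathcal E'=0$. If $\Delta\ne1$, then $\mathcal E$ is a non-zero constant. Thus $J$ has weight 2 and is a multiple of $T$. ∎

### A.3 A Fusion Rule for Conserved Charges

From now on $(V,M,v)$ is admissible and $\Delta<1$. In particular $0<c<16$, so no energy in $V$ is zero.

For $r\ne0,1$, consider on the $t$-sphere the three-string differential [12]

$$\eta=\Big(\frac rt+\frac{1-r}{t-1}\Big)dt=\frac{(t-r)\,dt}{t(t-1)} .$$

Its poles $0,1,\infty$ have residues $r_1=r$, $r_2=1-r$, $r_3=-1$. Attach to them modules $H_1,H_2,H_3$, which are $V,V,M$ in some order. Attach $M$ to the zero $t=r$.

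Choose a Möbius coordinate $\tau$, rational in $r$, which vanishes at $t=r$ and is infinite at the pole carrying $M$. The matrix elements $(x,Y(b_1,\tau_1)Y(b_2,\tau_2)\xi)$, where $\tau_1,\tau_2$ are the other two poles, define a non-zero conformal block. Transform it to local coordinates $y_i$ at the poles and $\zeta$ at the zero, such that

$$\eta=r_i\,\frac{dy_i}{y_i},\qquad \eta=\gamma\,d(\zeta^2).$$

We normalize these coordinates to agree to first order with the standard ones defined by $\tau$. Their Taylor coefficients and the constant $\gamma$ are then rational in $r$. So is the resulting block $B_r(x_1,x_2,x_3;\xi)$, for fixed arguments. Its Ward identity reads

$$\sum_{i=1}^3r_i^{-s}B_r(\dots,\hat Q_ax_i,\dots;\xi)+\gamma^{-s}B_r\big(x_1,x_2,x_3;(a^+)_{(0)}\xi\big)=0 . \tag{A.3}$$

**Lemma 5.** *Let $x_1,x_2$ be non-zero vectors with energies $E_1,E_2\ne0$. For every sufficiently large energy $E$ of $H_3$, and for either root $r$ of*

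$$E=\frac{E_1}r+\frac{E_2}{1-r}, \tag{A.4}$$

*the functional $B_r(x_1,x_2,\cdot\,;v)$ is non-zero on the subspace of energy $E$.*

*Proof.* First fix any $r$. Consider the tensors in $H_1\otimes H_2\otimes M$ that pair to zero with all of $H_3$. They form a subspace stable under the modes acting on any one factor. To see this, apply the Ward identity with a rational function that reproduces the given mode at one point, vanishes to high order at the other two, and has an arbitrary pole at $\infty$. The three factors are irreducible and $B_r\ne0$, so this subspace is zero.

We can therefore fix a vector $x_3$, of some energy $E_3$, such that the rational function $b(r)=B_r(x_1,x_2,x_3;v)$ is not identically zero. Put

$$k(r)=\frac{E_1}r+\frac{E_2}{1-r}-E_3,\qquad A(r)=r\,k(r).$$

Equation (A.4) says that $k(r)$ equals the large integer $k=E-E_3$. We shall show that $B_r(x_1,x_2,L_{-k}x_3;v)\ne0$. As $k\to\infty$, one root tends to $0$ and the other to $1$. The map $t\mapsto1-t$ exchanges the two cases, so it is enough to treat the root $r\to0$.

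*Reduction to two integrals.* Let $\Theta$ be the one-form obtained by inserting $Y(R_t\omega,t)\eta$ in $B_r(x_1,x_2,x_3;v)$. It is rational in $t$ and $r$, with poles only at $t=0,1,r,\infty$. We can write

$$\Theta=\alpha\,\frac{dt}t+\beta\,\frac{dt}{t-r}+dg+k(r)\,g\,\eta , \tag{A.5}$$

with $\alpha,\beta$ rational in $r$, and $g$ rational in $t$ and $r$. Indeed, the functions $g=(t-r)^{-j}$, $t^{-j}$, $(t-1)^{-j}$, $t^j$ with $j\ge1$ remove the multiple poles. The corresponding leading coefficients are $-j$, $A-j$, $k(r)-A-j$ and $k(r)+j$, all non-zero in $\mathbb C(r)$. A constant $g$ then removes the simple pole at $t=1$.

To find $\beta$, multiply (A.5) by $e^{k(r)\gamma\zeta^2}$ and take the residue at $\zeta=0$. There $\Theta$ is the insertion of $\big(Y(\omega,\zeta)+c/(8\zeta^2)\big)v\;d\zeta/(2\gamma\zeta)$. Hence

$$\beta=\frac1{2\gamma}B_r(x_1,x_2,x_3;L_{-2}v)+\Delta\,k(r)\,b(r)=(\Delta-1)\,k(r)\,b(r),$$

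where we used (A.3) with $a=\omega$. Thus $\beta$ is not identically zero.

Now let $k(r)=k$ be a large integer. Then $r$ avoids the finitely many values at which (A.5) is singular. Also $A(r)$ is not an integer, since $A$ is holomorphic and non-constant near $0$. The function $y_3^{-k}$ is a non-zero multiple of

$$\varphi=t^k(1-1/t)^{k-A},\qquad d\varphi=k\varphi\,\eta .$$

So $B_r(x_1,x_2,L_{-k}x_3;v)$ is a non-zero multiple of $\operatorname{Res}_\infty\varphi\Theta$. The terms with $g$ are exact and drop out. The binomial expansion of $\varphi$ gives

$$-\operatorname{Res}_\infty\varphi\Theta=(-1)^k\frac{(1-A)_k}{k!}\,\big(\alpha(r)+\beta(r)F(r)\big), \tag{A.6}$$

where $(x)_k=x(x+1)\cdots(x+k-1)$ and

$$F(r)={}_2F_1\big(1,-k(r);1-A(r);r\big)=\sum_{j\ge0}\ \prod_{i=0}^{j-1}\frac{i\,r-A(r)}{i+1-A(r)} .$$

The series shows that $F$ is meromorphic near $r=0$. If (A.6) vanished for infinitely many $k$, the zeros of $\alpha+\beta F$ would accumulate at $0$. Then $F=-\alpha/\beta$ would be rational.

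*$F$ is not rational.* Cut the $r$-plane along a vertical ray starting at $1$. The function ${}_2F_1(a_1,a_2;a_3;r)/\Gamma(a_3)$ continues holomorphically to the cut plane and is entire in its parameters. So $F$ is meromorphic there.

Since $E_2\neq0$, the real function $A$ has a simple pole at $1$. For each large integer $m$ there is therefore a real point $r$ near $1$ with $A(r)=m$. At that point

$$\frac{F}{\Gamma(1-A)}=(-k(r))_m\;r^m(1-r)^{k(r)-m}.$$

The function $k(r)-A(r)=(1-r)k(r)$ is holomorphic and non-constant near $1$. Hence $k(r)$ is not an integer at these points when $m$ is large, and the right side is non-zero. So $F$ has infinitely many poles. ∎

**Corollary 6.** *Let $a^+$ be conserved. Suppose that the vectors $x_1,x_2$ of Lemma 5 are eigenvectors of $\hat Q_a$ with eigenvalues $\mu_1,\mu_2$. Then, for every sufficiently large energy $E$ of $H_3$ and either root of (A.4), the number*

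$$(-1)^{s+1}\Big(\frac{\mu_1}{r^s}+\frac{\mu_2}{(1-r)^s}\Big) \tag{A.7}$$

*is an eigenvalue of $\hat Q_a$ on the subspace of $H_3$ of energy $E$.*

*Proof.* Let $x_3$ have energy $E$. By (A.4) and by (A.3) for $\omega$, we have $B_r(x_1,x_2,x_3;\partial\xi)=0$ for all $\xi$. Since $(a^+)_{(0)}v$ is a derivative, the last term of (A.3) vanishes for $\xi=v$. The non-zero functional of Lemma 5 is therefore a left eigenvector of $\hat Q_a$ with eigenvalue (A.7). ∎

### A.4 Denominators: Proof of Proposition 3

Condition (3.3) is defined over the reals, so we may take $a$ real. Write $\hat Q=\hat Q_a=o(\tilde a)$.

**Integrality.** *There is a finitely generated ring $\mathcal R\subset\mathbb C$ over which all eigenvalues of $\hat Q$, on $V$ and on $M$, are integral.*

Choose finitely many homogeneous generators $g^i$ of $V$. Express $\tilde a$ and the products $g^i_{(j)}g^{i'}$, $j\ge0$, through normally ordered monomials. Let $\mathcal R$ be generated by the coefficients that occur, together with the matrix entries of the $o(g^i)$ in a basis of the lowest weight space of $M$.

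The formulas for commutators and for modes of normally ordered products have integer coefficients. A commutator also lowers the total weight of the generators involved. The usual reordering of modes can thus be carried out over $\mathcal R$.

It follows that $\hat Q$ preserves the $\mathcal R$-span of the monomials in weight-raising modes, applied to $\mathbf 1$ or to the chosen basis. At each energy, this span is a finitely generated $\mathcal R$-module that spans the whole subspace over $\mathbb C$. By the Cayley–Hamilton theorem, $\hat Q$ satisfies a monic equation over $\mathcal R$ there.

**Two fusions.** Let $e=-c/24$ and $\hat Q\mathbf 1=\mu_0\mathbf 1$. Let $\mu_1$ be any eigenvalue of $\hat Q$ on $V_n$, $n\ge1$, and put $E_1=n+e$. Define

$$q_0=\frac{\mu_0}{e^s},\qquad q_1=\frac{\mu_1}{E_1^s},\qquad \Pi(x)=q_1x^s+q_0(1-x)^s .$$

We claim that the polynomial $\Pi$ is constant. Suppose it is not.

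We use Cassels' embedding theorem [17]. It states that, given a finitely generated field of characteristic zero and finitely many non-zero elements of it, there are infinitely many primes $\ell$ for which the field embeds in $\mathbb Q_\ell$ with these elements mapped to units. Apply it to the non-zero numbers among

$$h,\quad e,\quad n,\quad E_1,\quad q_0,\quad q_1,$$

the leading coefficient of $\Pi$, and the generators of $\mathcal R$, and to the field they generate. Extend the resulting $\ell$-adic absolute value $|\cdot|$ to the algebraic closure of this field in $\mathbb C$. By integrality, every eigenvalue of $\hat Q$ has absolute value at most 1.

First fuse an eigenvector for $\mu_1$ with the vacuum, taking $H_3=M$. Since $\mathbb Z$ is dense in $\mathbb Z_\ell$, there are arbitrarily large energies $E\in h+e+\mathbb Z$ with $|E|<1$. Fix one to which Corollary 6 applies. Equation (A.4) becomes

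$$Er^2-(E+n)r+E_1=0 .$$

Its last two coefficients are units, so it has a root with $|r|=1$. Put $x=E_1/(rE)$. Then $1-x=e/((1-r)E)$ and $|x|>1$. Corollary 6 gives an eigenvalue $\mu=\pm E^s\Pi(x)$ on $M$ at energy $E$. The non-constant polynomial $\Pi$ has integral coefficients and a unit leading coefficient. Hence

$$|\mu|>|E|^s. \tag{A.8}$$

Next fuse an eigenvector for $\mu$ with the vacuum, taking $H_3=V$. Choose the energy $n'+e$, with $n'$ large and prime to $\ell$. Equation (A.4) becomes

$$(n'+e)r^2-(n'+E)r+E=0 .$$

The first coefficient is integral and the second is a unit, so there is a root with $|r|=|E|<1$. By (A.8), the resulting eigenvalue

$$\pm\Big(\frac{\mu}{r^s}+\frac{\mu_0}{(1-r)^s}\Big)$$

has absolute value greater than 1. This contradicts integrality and proves the claim.

**Conclusion.** For $s\ge2$, the polynomials $1$, $x^s$ and $(1-x)^s$ are independent, so $q_1=q_0=0$. For $s=1$ we get $q_1=q_0$, and we replace $a$ by the real vector $a-q_0\omega$. In both cases all eigenvalues of $\hat Q$ on $V$ are now zero.

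The Ward identity for $dt/t$, applied to the invariant form of $V$, gives

$$(\hat Qb,b')=(-1)^{s+1}(b,\hat Qb').$$

So $\hat Q$ is a real symmetric or antisymmetric matrix on each $V_n$. It is therefore diagonalizable, and $\hat Q=0$ on $V$.

Theorem 1 of [18] implies that, when $V_0=\mathbb C\mathbf 1$ and $V_1=0$, every vector with vanishing weight-preserving mode lies in $(L_0+L_{-1})V$. Taking the component of highest weight of $\tilde a$, we find $a\in L_{-1}V$. ∎

### A.5 A Positive Sum Rule: Proof of Proposition 4

The twisted sector is a unitary module [19, §10.2]. It also has a real form containing $\sigma$, because the formulas of A.1 have real coefficients. We normalize $\sigma$ to have norm 1.

Suppose that $K\in U$ is non-zero and homogeneous of positive weight, and that $DK=0$.

**Passing to the cylinder.** Put $z=e^\theta$, and denote the fields in the frame $\theta$ by $b[\theta]$. Let $K_n$ be the Fourier mode of $K[\theta]$ that lowers the weight by $n$. Since $DK=0$,

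$$\sum_j\frac{n^j}{j!}K_{(j)}\sigma=\sum_j\frac{n^j-(-\partial)^j}{j!}K_{(j)}\sigma=(n+\partial)\,b_n$$

for some vector $b_n$. The commutator formula on the cylinder therefore gives

$$\big[K_n,\sigma[\theta]\big]=\partial_\theta\big(e^{n\theta}b_n[\theta]\big). \tag{A.9}$$

As $K$ is not a multiple of the vacuum, $\Psi=K_{-n}\mathbf 1$ is non-zero for some $n>0$. Rescale $K$ so that $\Psi$ has norm 1. With $x=e^{\theta'-\theta}$ and $f_0=x^\Delta(1-x)^{-2\Delta}$, write

$$\langle\Psi|\sigma[\theta]\sigma[\theta']|\Psi\rangle=\sum_{m\ge-n}\rho_m\,x^{m+\Delta}=f_0(x)P(x). \tag{A.10}$$

Here $\rho_m\geq0$ is the squared norm of the coefficient of $z^m$ in $\sigma(z)\Psi=e^{z\partial}Y(\Psi,-z)\sigma$.

The function $P$ is a Laurent polynomial with $P(1)=1$. This holds because currents are local with respect to $\sigma$, and the identity is the leading term of $\sigma\times\sigma$. Moreover,

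$$P(x)=P(1/x).$$

Indeed, by Möbius covariance $P$ is obtained from a matrix element $(\sigma,Y(\cdot,z_1)Y(\cdot,z_2)\sigma)$. The invariant form is symmetric, so this matrix element is unchanged by the inversion that exchanges the two fields $\sigma$.

Now commute $K_{-n}$ to the left in (A.10). The term in which it reaches $\langle\Psi|$ equals $f_0$. By (A.9), the two commutator terms are derivatives of functions of $x$. Hence

$$f_0\,(P-1)=x\frac d{dx}(f_0G),\qquad G\in\mathbb C[x^{\pm1},(1-x)^{-1}]. \tag{A.11}$$

If $G$ has order $i$ at $x=1$, then $P-1$ has order exactly $i-1$ there, because $2\Delta\notin\mathbb Z$. So $G$ is a linear combination of the functions $(1-x)x^m$, $m\in\mathbb Z$.

**The sum rule.** Define a linear functional on Laurent polynomials by

$$\Lambda(x^m)=\Lambda_m=\frac{(\Delta)_{|m|}}{(1-\Delta)_{|m|}} .$$

This is a regularized integral against $f_0$, of the kind that defines the first non-local charge of [20]. For $G=(1-x)x^m$, the right side of (A.11) is $f_0$ times

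$$(m+\Delta)x^m-(m+1-\Delta)x^{m+1},$$

and $\Lambda$ annihilates this polynomial for every $m\in\mathbb Z$. Thus $\Lambda(P-1)=0$.

Write $(1-x)^{2\Delta}=\sum_ia_ix^i$. By (A.10), the coefficient of $x^{-m}$ in $P$, for $m\ge1$, is $P_m=\sum_{j\ge m}\rho_{-j}a_{j-m}$. Symmetry and $P(1)=1$ give

$$P-1=\sum_{m\ge1}P_m\,(x^m+x^{-m}-2).$$

Applying $\Lambda$, we obtain

$$\sum_{j\ge1}\rho_{-j}\sum_{m=0}^ja_{j-m}(\Lambda_m-1)=0 .$$

Euler's transformation reads

$$(1-x)^{2\Delta}\,{}_2F_1(1,\Delta;1-\Delta;x)={}_2F_1(-\Delta,1-2\Delta;1-\Delta;x).$$

Comparing coefficients here, and in the expansion of $(1-x)^{2\Delta-1}$, gives

$$\sum_{m=0}^ja_{j-m}\Lambda_m=-\frac{\Delta}{j-\Delta}\,\frac{(1-2\Delta)_j}{j!},\qquad \sum_{m=0}^ja_{j-m}=\frac{(1-2\Delta)_j}{j!}.$$

We arrive at the sum rule

$$(1-2\Delta)\sum_{j\ge1}\frac{(2-2\Delta)_{j-1}}{(j-1)!\,(j-\Delta)}\;\rho_{-j}=0 . \tag{A.12}$$

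For $\Delta<1$, every coefficient in the sum is positive. Since $\Delta\ne\frac12$, all $\rho_{-j}$ vanish. So $\sigma(z)\Psi$ has no pole, and $\Psi$ belongs to

$$C=\{\Phi\in U:\ \Phi_{(j)}\sigma=0\ \text{ for all }j\ge0\}.$$

**The space $C$ is trivial.** This space is a graded vertex subalgebra, closed under complex conjugation. It is also stable under $\mathcal L_1$, because $\mathcal L_1\sigma=0$ and

$$[\mathcal L_1,\Phi_{(j)}]=(\partial\Phi)_{(j+2)}+2(\mathcal L_0\Phi)_{(j+1)}+(\mathcal L_1\Phi)_{(j)}.$$

Let $\Phi\in C$ be real and non-zero, of the least positive weight $w$. Since $U_1=0$, we have $w\ge2$ and $\mathcal L_1\Phi=0$. Invariance of the form then gives

$$(\omega^+,\Phi_{(2w-3)}\Phi)=\pm(\Phi_{(1)}\omega^+,\Phi)=\pm w\,(\Phi,\Phi)\ne0 .$$

So $C$ contains a non-zero vector of weight 2. As $V_1=0$, this vector has the form $a^+$. It is conserved, so by Proposition 3 it is a multiple of $\omega^+$. But $(\omega^+)_{(1)}\sigma=\Delta\sigma\ne0$, which is a contradiction. ∎

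### A.6 The Third Sheet: Proof of Theorem 2

Let $N\ge3$ and $Z=V^{\otimes(N-2)}$. By unitarity,

$$Z=\mathbb C\mathbf 1\oplus\bigoplus_b\mathbb C[\partial]\,b ,$$

where $b$ runs over a homogeneous basis of the quasi-primary vectors of positive weight. Each summand $\mathbb C[\partial]b$ is free. Let $J\in U\otimes Z$ be a conserved current, homogeneous of positive weight. Integration by parts gives

$$J\equiv K_0\otimes\mathbf 1+\sum_bK_b\otimes b\pmod\partial,\qquad K_0,K_b\in U. \tag{A.13}$$

Since $\sigma_{12}=\sigma\otimes\mathbf 1$, we have

$$(K\otimes b)_{(0)}\sigma_{12}=\sum_{j\ge0}K_{(j)}\sigma\otimes\frac{\partial^jb}{j!}\equiv DK\otimes b\pmod\partial .$$

The quotient of $M\otimes Z$ by total derivatives is $(M/\partial M)\oplus\bigoplus_bM\otimes b$. Condition (3.3) therefore says that $K_0$ is conserved on two sheets, and that $DK_b=0$ for every $b$. By Proposition 4, each $K_b$ is a multiple of $\mathbf 1$.

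Let $V_+=\bigoplus_{n>0}V_n$. Decompose $J=\sum_IJ_I$ over the subsets $I\subset\{1,\dots,N\}$, where $J_I$ has factors in $V_+$ on the sheets in $I$ and the vacuum on the others. This decomposition commutes with $\partial$. We have just shown that $J_I$ is a total derivative whenever $I$ meets both $\{1,2\}$ and its complement.

Because $N\ge3$, every $I$ with at least two elements can be permuted into such a position. As $J$ is symmetric, it follows that

$$J\equiv\sum_{i=1}^Na^{(i)}\pmod\partial$$

for a single vector $a\in V$, where $a^{(i)}$ denotes $a$ on the sheet $i$. Then $K_0\equiv a^+$ is conserved on two sheets, and Proposition 3 gives $a\in\mathbb C\omega+L_{-1}V$. Thus $J$ is a multiple of $T$ plus a total derivative. ∎
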